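\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\subjclass[2020]{Primary 13D02; Secondary 13C14, 05E40.}
\keywords{Extremal Betti numbers, binomial edge ideals, initial ideals, block graphs}

\begin{document}
\title[An extremal Betti number of block graphs]{A direct computation of an extremal Betti number of binomial edge ideals of block graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herzog and Rinaldo on an extremal Betti number of the binomial edge ideal of a block graph and of its initial ideal. The number is read off from the Hilbert series of one Cohen--Macaulay submodule.
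\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a finitely generated graded module over a polynomial ring. A nonzero Betti number $\beta_{k,k+l}(M)$ is {\em extremal} if it is the only nonzero $\beta_{k',k'+l'}(M)$ with $k'\geq k$ and $l'\geq l$. The positions of these numbers determine the regularity and the projective dimension of $M$. A Cohen--Macaulay module has just one of them, and it is visible in the Hilbert series. For other modules the Hilbert series is usually not enough.

Let $K$ be a field, $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and $<$ the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. The binomial edge ideal $J_G\subset S$ of a graph $G$ on $[n]$, introduced in \cite{HHHKR} and \cite{Oh}, is generated by the binomials $x_jy_k-x_ky_j$, where $\{j,k\}$ is an edge of $G$. A vertex is {\em free} if it lies in only one maximal clique, and {\em inner} otherwise. We write $f(G)$ and $i(G)$ for the numbers of free and of inner vertices. Herzog and Rinaldo \cite[Theorem 2.2]{HR} proved that for an indecomposable block graph $G$, and for both $I=J_G$ and $I=\ini_<(J_G)$, the Betti number $\beta_{n-1,n+i(G)}(S/I)$ is extremal and equal to $f(G)-1$.

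Their proof is an induction on $i(G)$ involving three auxiliary graphs. It starts from the Eagon--Northcott resolution, and uses an exact sequence and a depth formula which Ene, Herzog and Hibi \cite{EHH} derived from the primary decomposition of $J_G$. The induction is then repeated for the initial ideal, using results of Chaudhry, Dokuyucu and Irfan \cite{CDI}. This second part can now be replaced by the theorem of Conca and Varbaro \cite{CV} on squarefree initial ideals. Kumar \cite{Ku} extended the result for $J_G$ to generalized block graphs by the same induction.

In this note we prove the theorem for both ideals at once, without induction on the graph and without any of these results. The only fact about binomial edge ideals that we quote is the list of generators of $\ini_<(J_G)$ from \cite{HHHKR}. Let $\fa$ be the product of the ideals $(x_v,y_v)$ over all inner vertices $v$, and consider the exact sequence
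\begin{equation}\label{exact}
0\longrightarrow M\longrightarrow S/I\longrightarrow S/(I+\fa)\longrightarrow 0,\qquad M=(I+\fa)/I.
\end{equation}
By sorting monomials according to the inner vertices they miss (Proposition~\ref{filtration}) and counting the leaves of a tree (Lemma~\ref{count}), we see that $M$ is Cohen--Macaulay and that $S/(I+\fa)$ does not contribute to the last step of the resolution. The number $f(G)-1$ is then the leading coefficient of the numerator of the Hilbert series of $M$ (Theorem~\ref{main}). The argument also applies to many graphs which are not block graphs (Corollary~\ref{general}).

Some of the ingredients have close relatives in the literature. Lemma~\ref{monomials} restates the Gr\"obner basis of \cite{HHHKR}; similar descriptions by connected components appear in \cite{BBS} and \cite{LMRR}. The proof of Lemma~\ref{clique} follows the usual shelling for the initial ideal of the $2$-minors of a $2\times n$ matrix. Lemma~\ref{count} refines an inequality for cut sets due to Mascia and Rinaldo \cite[Section 1]{MR}. The $\mathbb{Z}^n$-grading was used by Matsuda and Murai \cite{MM} to compare Betti numbers. Finally, for $I=J_G$ the module $M$ is one of those resolved by the complexes in \cite[Section A2.6]{Ei}, although we do not need this.

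\section{Inner vertices and the initial ideal}

All graphs $G$ in this note are simple and connected, with vertex set $[n]$ and $n\geq 2$. We put $L=\ini_<(J_G)$ and denote by $U$ the set of inner vertices of $G$. A monomial $u$ {\em involves} the vertex $v$ if $x_v$ or $y_v$ divides $u$. Let $W(u)$ be the set of inner vertices which are not involved in $u$. Thus $u\in\fa$ if and only if $W(u)=\emptyset$. If $U=\emptyset$, then $\fa=S$; the zero module has infinite depth.

By \cite[Theorem 2.1]{HHHKR}, the ideal $L$ is generated by the monomials
\begin{equation}\label{generators}
x_jy_k\prod_{v>k}x_v\prod_{v<j}y_v,
\end{equation}
one for each induced path between two vertices $j<k$ whose interior vertices $v$ all satisfy $v<j$ or $v>k$. The products run over these interior vertices.

\begin{Lemma}\label{monomials}
A monomial $u$ belongs to $L$ if and only if it is divisible by $x_jy_k$ for two vertices $j<k$ in the same connected component of $G\setminus W(u)$.
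\end{Lemma}

\begin{proof}
If the monomial \eqref{generators} divides $u$, then its path lies in $G\setminus W(u)$. Conversely, choose a pair $j<k$ as in the statement at minimal distance in $G\setminus W(u)$, and join it by a shortest path in this graph. The path is induced, so each of its interior vertices $v$ is inner, and hence is involved in $u$. By minimality, $x_v\mid u$ forces $v>k$, and $y_v\mid u$ forces $v<j$. Therefore the monomial \eqref{generators} of this path divides $u$.
\end{proof}

The following modules describe the contribution of one component. For a nonempty set $C\subseteq[n]$ and $T\subseteq C$, let $M(C,T)$ be the ideal of the ring
\[
K[x_v,y_v: v\in C]/(x_jy_k: j,k\in C,\ j<k)
\]
spanned by the nonzero monomials which involve every vertex of $T$.

\begin{Lemma}\label{clique}
One has $\depth M(C,T)\geq |C|$, with strict inequality if $T\neq C$.
\end{Lemma}

\begin{proof}
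If $C=\{v\}$, the module is $(x_v,y_v)$ or $K[x_v,y_v]$, of depth $1$ or $2$. Let $|C|\geq2$ and $m=\max C$, and put $C'=C\setminus\{m\}$ and $T'=T\setminus\{m\}$. The ring is unchanged if we reverse the order of $C$ and interchange $x$ and $y$. So if $T\neq C$, we may assume that $T'\neq C'$.

The monomials of $M(C,T)$ divisible by $y_m$ span the submodule
\[
N=\Big(y_m\prod_{v\in T'}y_v\Big)\,K[x_m,\ y_v: v\in C],
\]
which has depth $|C|+1$. The other monomials are the products $ux_m^e$, where $u$ is a monomial of $M(C',T')$, and $e\geq1$ if $m\in T$, while $e\geq 0$ otherwise. Hence, up to a shift, $M(C,T)/N\cong M(C',T')\otimes_K K[x_m]$, which has depth $\depth M(C',T')+1$. The assertion follows from the depth lemma by induction on $|C|$.
\end{proof}

For $W\subseteq U$, let $\gamma(W)$ be the number of connected components of $G\setminus W$ which contain a free vertex of $G$.

\begin{Proposition}\label{filtration}
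The module $S/L$ has a filtration by graded submodules with one factor $M_W$ for each $W\subseteq U$. Its first term is $M_\emptyset=(L+\fa)/L$, and
\[
\depth M_W\geq n-|W|+\gamma(W).
\]
\end{Proposition}

\begin{proof}
List the subsets of $U$ as $W_1=\emptyset,W_2,W_3,\ldots$ in order of nondecreasing size. Multiplying a monomial $u$ by a variable can only shrink $W(u)$. So for each $s$ the monomials $u\notin L$ with $W(u)\in\{W_1,\ldots,W_s\}$ span a submodule of $S/L$.

The factor $M_W$ of this filtration has as a basis the monomials $u\notin L$ with $W(u)=W$. The variables $x_w,y_w$ with $w\in W$ annihilate it, and multiplication by any other variable preserves $W(u)$. Thus Lemma~\ref{monomials} says that
\[
M_W\cong\bigotimes_C M(C,C\cap U),
\]
where $C$ runs over the vertex sets of the components of $G\setminus W$ and the tensor product is taken over $K$. Depth is additive on such products. The numbers $|C|$ add up to $n-|W|$, and $C\cap U\neq C$ for exactly $\gamma(W)$ components. Now apply Lemma~\ref{clique}.
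\end{proof}

\section{The extremal Betti number of a block graph}

The {\em blocks} of $G$ are its maximal connected subgraphs without a cutpoint, and $G$ is a {\em block graph} if they are all complete. In that case they are the maximal cliques of $G$. A graph is {\em indecomposable} if it is not the union of two proper subgraphs which meet in a single vertex that is free in both. A vertex lying in exactly two blocks of a block graph gives such a splitting. Hence in an indecomposable block graph every inner vertex lies in at least three blocks.

\begin{Lemma}\label{count}
Let $G$ be an indecomposable block graph. Then $f(G)\geq 2$, and $\gamma(W)\geq|W|+2$ for every nonempty $W\subseteq U$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the tree whose nodes are the vertices and the blocks of $G$, each vertex being joined to the blocks containing it. Its leaves are the free vertices of $G$, so $f(G)\geq2$.

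Contract each component of $\Gamma\setminus W$ to a point. In the resulting tree the nodes in $W$ still have degree at least $3$, so this tree has at least $|W|+2$ leaves. Each of them is a component of $\Gamma\setminus W$ attached to the rest of $\Gamma$ by a single edge, and its node farthest from that edge is a leaf of $\Gamma$. We obtain $|W|+2$ free vertices in different components of $\Gamma\setminus W$, and hence in different components of $G\setminus W$.
\end{proof}

\begin{Theorem}[Herzog--Rinaldo]\label{main}
Let $G$ be an indecomposable block graph on $[n]$, and let $I=J_G$ or $I=\ini_<(J_G)$. Then $\beta_{n-1,n+i(G)}(S/I)$ is an extremal Betti number of $S/I$, and
\[
\beta_{n-1,n+i(G)}(S/I)=f(G)-1.
\]
\end{Theorem}

\begin{proof}
Write $i=i(G)$ and $f=f(G)=n-i$, and let $M$ be as in \eqref{exact}. We claim that
\begin{equation}\label{depths}
\depth S/I\geq n+1,\qquad \depth S/(I+\fa)\geq n+2,
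\end{equation}
and that $M$ has the Hilbert series
\begin{equation}\label{hilbert}
H_M(t)=\frac{(i+1)t^i+(f-1)t^{i+1}}{(1-t)^{n+1}}.
\end{equation}

It is enough to prove this for $I=L$. Indeed, $J_G$ is homogeneous for the $\mathbb{Z}^n$-grading with $\deg x_v=\deg y_v=e_v$, and $\fa$ is the sum of all components $S_a$ with $a_v>0$ for every $v\in U$. Comparing components gives $\ini_<(J_G+\fa)=L+\fa$. Passing from a graded ideal to its initial ideal preserves the Hilbert series of the quotient ring and cannot increase its depth; see \cite[Theorem 3.3.4]{HH}.

So let $I=L$. Since $\gamma(\emptyset)=1$, Proposition~\ref{filtration} and Lemma~\ref{count} give $\depth M_\emptyset\geq n+1$ and $\depth M_W\geq n+2$ for $W\neq\emptyset$. The latter modules are the factors of $S/(L+\fa)$, so \eqref{depths} follows from the depth lemma. Next, $M=M_\emptyset=M([n],U)$ has in degree $d$ the basis
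\[
y_{v_1}\cdots y_{v_r}x_{v_{r+1}}\cdots x_{v_d},\qquad 0\leq r\leq d,
\]
where $v_1\leq\cdots\leq v_d$ is any sequence of vertices containing all of $U$. These sequences are counted by $t^i/(1-t)^n$, and each one of length $d$ gives $d+1$ monomials. Hence $H_M(t)$ is the derivative of $t^{i+1}/(1-t)^n$, which is \eqref{hilbert}.

Now let $I$ be either ideal. By \eqref{exact} and \eqref{depths} we have $\depth M\geq n+1$, and by \eqref{hilbert} we have $\dim M=n+1$. So $M$ is Cohen--Macaulay. The Auslander--Buchsbaum formula gives $\projdim M=n-1$ and $\projdim S/(I+\fa)\leq n-2$. Therefore \eqref{exact} yields
\[
\Tor_k^S(S/I,K)\cong\Tor_k^S(M,K)\quad\text{for all } k\geq n-1,
\]
and these modules vanish for $k\geq n$.

We may assume that $K$ is infinite, and reduce $M$ modulo a regular sequence of $n+1$ linear forms. The result is a module $\overline{M}$ over a polynomial ring in $n-1$ variables, with the same graded Betti numbers as $M$ and with Hilbert series $(i+1)t^i+(f-1)t^{i+1}$. Its last Koszul homology is its socle, so
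\[
\beta_{n-1,n-1+l}(S/I)=\dim_K\Soc(\overline{M})_l .
\]
This number is $0$ for $l>i+1$, and equals $\dim_K\overline{M}_{i+1}=f-1>0$ for $l=i+1$.
\end{proof}

The hypothesis on $G$ entered the proof only through Lemma~\ref{count}. Moreover, the second assertion of that lemma implies the first, because either $U=\emptyset$ and $f(G)=n$, or $f(G)\geq\gamma(U)\geq3$. So we have also shown the following.

\begin{Corollary}\label{general}
The conclusion of Theorem~\ref{main} holds for every connected graph $G$ with $\gamma(W)\geq|W|+2$ for all nonempty sets $W$ of inner vertices.
\end{Corollary}

For example, take any connected graph on $m\geq2$ vertices, and let $G$ be obtained by attaching two pendant edges to each vertex. Then $\gamma(W)\geq2|W|+1$ for $W\neq U$, and $\gamma(U)=2m$. Hence $\beta_{3m-1,4m}(S/J_G)=2m-1$ is an extremal Betti number.

\end{document}
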